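# The active jellium at any coupling: a Lyapunov functional, convergence to the steady state and the exact clustered phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The active jellium consists of $N$ run-and-tumble particles with tumbling rate $\gamma$, interacting through the 1D Coulomb potential in a harmonic trap of stiffness $\mu$. Touzo and Le Doussal obtained its phase diagram from stationary solutions of the large $N$ hydrodynamic equations. Here we treat the $N$-particle dynamics itself. For either sign and any strength of the interaction, and from any bounded initial configuration, we prove that the particle density converges to a unique, explicit profile. The mean squared Wasserstein distance to this profile is at most $C(e^{-2\lambda t}+1/N)$, for any $0<\lambda\le\mu$ with $\lambda<\gamma$. The order $1/N$ is optimal, and so is the rate when $\gamma>\mu$. In the repulsive case the proof rests on a new Lyapunov functional. In the phase with clusters at the edges, the selected profile differs from the one proposed earlier, which misses a matching condition. We compute it for all parameters. The weight of the clusters vanishes at the transition with the continuously varying exponent $\gamma/|\gamma-\mu|$, and with an essential singularity for $\gamma=\mu$.

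## I. Introduction

A run-and-tumble particle (RTP) moves at constant speed and reverses its direction at random times. In a trap it settles into a non-Boltzmann steady state, which is known exactly in one dimension [1,2]. Much less is known when the particles interact. Without detailed balance there is no Gibbs measure to start from, and no free energy to guarantee that a steady state is unique or that it is reached.

The 1D Coulomb interaction is one of the few for which exact results exist. The force on a particle depends only on its rank, a property long used for the equilibrium jellium [3] and for the dynamics of passive particles [4–6]. Touzo and Le Doussal introduced the active version in [7]. In [8] they placed it in a harmonic trap and called it the active jellium. Neglecting the noise in the Dean–Kawasaki equations, they constructed symmetric stationary solutions at $N=\infty$. They found four phases, in which the density vanishes at the edges, jumps there, carries clusters there, or collapses to a point.

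That analysis takes the uniqueness of the solution as an assumption, and its link with the finite $N$ dynamics rests on simulations. The assumption can fail for related models: with a double-well interaction, RTPs have several steady states, some of which break parity [9]. The recent fluctuation theory of [10] concerns the infinite line and open intervals, and does not address this question. Time-uniform estimates for mean-field systems are classical under convexity or weak coupling assumptions [11–13]. Neither holds for a strongly repulsive active jellium. Its energy has a concave cusp wherever two particles meet, and the particles do cross.

This paper has two aims. The first is to prove, in the whole phase diagram, that the $N$-particle system relaxes to a single profile, with explicit rates in $t$ and $N$. The main step is an H-theorem for the repulsive gas, which we establish directly at finite $N$. The second is to determine the phase with edge clusters. We confirm the phase boundaries of [8] and its profiles in the other phases. In the clustered phase we correct the profile and obtain the critical behavior. The non-reciprocal model also studied in [8] is not considered here.

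## II. Main results

### A. Model and stationary profile

The equations of motion are
$$
\dot x_i=\frac{\kappa}{N}\sum_{j=1}^N{\rm sgn}(x_i-x_j)-\mu x_i+v_0\sigma_i(t),\tag{1}
$$
where the spins $\sigma_i=\pm1$ flip independently at rate $\gamma$, and $\mu,\gamma,v_0>0$. We write
$$
\nu=\mu/\gamma,\qquad k=\kappa/v_0,\qquad \bar\kappa=-\kappa,\qquad \bar k=-k .
$$

Eq. (1) needs a prescription when particles coincide.

- For repulsion, $\kappa>0$, we start from distinct positions. Particles then meet only in pairs and cross instantaneously (Sec. IV A).
- For $\kappa\le0$, we read ${\rm sgn}(x_i-x_j)$ as a number $\epsilon_{ij}=-\epsilon_{ji}\in[-1,1]$, equal to the sign when $x_i\ne x_j$. Between tumbles, (1) is then the gradient flow of a convex function, which has a unique solution [14]. The internal forces of a cluster cancel, so it moves as with the convention ${\rm sgn}(0)=0$ of [7,8].

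We use the rank $r\in[-\frac12,\frac12]$ as the coordinate, and integrals over $r$ run over this interval. A profile is a pair of functions $X(r)$, $u(r)$. It defines the densities of $\pm$ particles through
$$
\int\psi(x)\rho_\pm(x)\,dx=\int\psi(X(r))\,\frac{1\mp u'(r)}2\,dr\tag{2}
$$
for all test functions $\psi$. We set $\rho_s=\rho_++\rho_-$. In the notation of [8], $X$ is the inverse of the rank field $r(x)$, and $u=-s$. Away from clusters, the stationary equations of [8] read
$$
\mu X=2\kappa r-v_0u',\qquad 2\gamma\,u\,X'=v_0(1-u'^2).\tag{3}
$$

The profile is constructed in Sec. III, in three regions.

| Phase | Parameters | Profile |
|---|---|---|
| I and II | $k\ge0$, or $0<\bar k\le1-\nu$ | no cluster, Eqs. (13)–(14) |
| III | $\max(0,1-\nu)<\bar k<2$ | one cluster at each edge, Eqs. (6)–(8) |
| IV | $\bar k\ge2$ | a single cluster, $X=u=0$ |

### B. Convergence to the steady state

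Let $\rho^N_\sigma=\frac1N\sum_i\delta(x-x_i)\delta_{\sigma,\sigma_i}$ be the empirical densities. Let $r_j=\frac jN-\frac12$, and let $X_N(r,t)$ be the position of the $j$-th particle from the left for $r\in I_j=(r_{j-1},r_j)$. The quadratic Wasserstein distance $W$ between $\rho^N_++\rho^N_-$ and $\rho_s$ is given by
$$
W(t)^2=\int\big(X_N(r,t)-X(r)\big)^2dr .\tag{4}
$$

**Theorem 1.** *Let $\kappa$ be any real number, and let $0<\lambda\le\mu$ with $\lambda<\gamma$. Start from any spins and any positions with $|x_i(0)|\le R$, distinct if $\kappa>0$. Then for all $N\ge2$ and $t\ge0$,*
$$
\langle W(t)^2\rangle+\sum_{\sigma=\pm}\Big\langle\Big(\int\psi\,(\rho^N_\sigma-\rho_\sigma)\,dx\Big)^2\Big\rangle\le C\Big(e^{-2\lambda t}+\frac1N\Big).\tag{5}
$$
*Here $\psi$ is any function with $|\psi|\le1$ and Lipschitz constant at most $1$. The constant $C$ depends only on $\kappa,v_0,\mu,\gamma,\lambda$ and $R$.*

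The limits $t\to\infty$ and $N\to\infty$ therefore commute. There is no bistability, parity breaking or persistent macroscopic oscillation anywhere in the phase diagram. Every stationary law of the $N$ particles has $\langle W^2\rangle\le C/N$. In particular, the root mean square broadening of the edge clusters, seen in the simulations of [8], is $O(N^{-1/2})$.

To see how sharp (5) is, consider the center of mass $x_c$ and the magnetization $m=\frac1N\sum_i\sigma_i$. They obey $\dot x_c=-\mu x_c+v_0m$, and $W\ge|x_c|$ because $X$ is odd.

- At large times $\langle x_c^2\rangle\to v_0^2/[N\mu(\mu+2\gamma)]$. Hence the term $1/N$ is optimal for all parameters.
- Since $\langle m\rangle=m(0)e^{-2\gamma t}$, no rate above $\min(\mu,2\gamma)$ is possible. Our rate is thus optimal for $\gamma>\mu$. Otherwise its supremum $\gamma$ is within a factor two of the optimal rate.

### C. The clustered phase

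For $0<y<1$ and $U\ge y$, let
$$
H_y(U)=y(2-y)\Big(\frac Uy\Big)^\nu+4U^\nu\int_y^U\frac{dt}{t^\nu}.\tag{6}
$$
For $0\le p\le1-y$, let $U$ be the unique root of $H_y(U)=1-p^2$, and define
$$
h(p,y)=\frac{1-p^2}{U},\qquad M(y)=2y+\int_0^{1-y}\frac{4\,dp}{4+\nu h(p,y)}.\tag{7}
$$

**Theorem 2.** *The function $M$ increases continuously from $\max(0,1-\nu)$ to $2$. In phase III, let $y$ be the root of $M(y)=\bar k$. The profile in Theorem 1 has the following properties.*

*(i) There is a cluster of $\pm$ particles at $\pm x_e$, of weight $\Delta=y/\bar k$, where $\mu x_e=v_0-\bar\kappa(1-\Delta)$.*

*(ii) For $0\le x<x_e$ it is given parametrically, with $0\le p<1-y$, by*
$$
r=\frac2{\bar k}\int_0^p\frac{dp'}{4+\nu h(p',y)},\qquad \mu x=v_0p-2\bar\kappa r,\qquad \rho_\pm=\frac{\gamma(1\pm p)}{\bar\kappa\,h(p,y)},\tag{8}
$$
*and $\rho_\pm(-x)=\rho_\mp(x)$. The density $\rho_s$ increases strictly from the center to the edges. The contact value $\rho_+(x_e^-)=\gamma/\bar\kappa$ depends on neither $\mu$ nor $v_0$.*

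*(iii) Let $\beta(\nu)=\sqrt\pi\,\Gamma(\nu+1)/\Gamma(\nu+\frac12)$. As $\bar k$ decreases to $\max(0,1-\nu)$,*
$$
\begin{aligned}
\Delta&\simeq\left[\frac{4^\nu\,(\bar k-1+\nu)}{(1-\nu^2)\,\beta(\nu)}\right]^{\frac1{1-\nu}}&&\text{for }\nu<1,\\[1mm]
\ln\Delta&\simeq-1/\bar k&&\text{for }\nu=1,\\[1mm]
\Delta&\simeq\left[\frac{2(\nu+1)\,\bar k}{(\nu-1)\,(2\beta(1/\nu))^\nu}\right]^{\frac1{\nu-1}}&&\text{for }\nu>1.
\end{aligned}\tag{9}
$$

The critical exponent is thus $1/|1-\nu|=\gamma/|\gamma-\mu|$. Without a trap the cluster weight vanishes linearly [7], which corresponds to $\nu\to0$. The increase of the density towards the edges was observed numerically in [8].

On the line $\mu=2\gamma$ the solution is elementary. With $\omega=\sqrt{y/(6-y)}$ and $c=\bar k/\omega$,
$$
\bar k=2y+2\omega\arcsin\frac{1-y}{\sqrt{1+4\omega^2}},\qquad \frac{\mu x}{v_0}=\sqrt{1+4\omega^2}\,\sin(cr)-2\bar kr .\tag{10}
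$$
The profile given in [8] on this line has the same form, but with $c$ fixed by $\tan(c/2)=-c/(2\bar k)$. The two are different. For instance, as $\bar k\to2$, Eq. (10) gives $c\to2\sqrt5=4.472\ldots$, whereas [8] has $c\to4.577\ldots$. The difference is small, which is consistent with the agreement with simulations reported there. Its origin is explained in Sec. III C.

### D. Outline of the paper

Section III constructs the profile. Theorem 1 is proved in Sec. IV for $\kappa>0$ and in Sec. V for $\kappa\le0$. Section V C completes the proof of Theorem 2, using the asymptotics derived in Appendix A. Throughout, $C$ denotes constants with the dependence stated in Theorem 1.

## III. The stationary profile

### A. General equations

Following [8], we write $1-u'^2=H(u)$. Eliminating $X$ from (3) gives
$$
\frac{dH}{du}=\frac{\nu H}u-4k .\tag{11}
$$
Conversely, let $H$ solve (11), let $u$ satisfy $u'^2=1-H(u)$ and $u''=-\frac12H'(u)$, and define $X$ by the first equation in (3). Then
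$$
X'=\frac{v_0H}{2\gamma u},\qquad uu''=2ku-\frac\nu2(1-u'^2),\tag{12}
$$
so the second equation in (3) holds as well.

### B. Phases without clusters

This solution is that of [8]. We recall it in order to check the signs needed later. With $u_0=u(0)$ and $H(u_0)=1$,
$$
H(u)=\Big(\frac u{u_0}\Big)^\nu+4k\,u^\nu\int_u^{u_0}\frac{dt}{t^\nu},\tag{13}
$$
$$
\frac12-|r|=\int_0^{u(r)}\frac{dt}{\sqrt{1-H(t)}},\qquad I(u_0):=\int_0^{u_0}\frac{dt}{\sqrt{1-H(t)}}=\frac12 .\tag{14}
$$
Note that $H(0)=0$. We need a root $u_0$ of (14) for which $H>0$ and $H'>0$ on $(0,u_0]$.

For $k\ge0$, take $u_0<\nu/(4k)$, with no restriction if $k=0$. Clearly $H>0$. Eq. (11) gives $H'(u_0)>0$ and $(u^{1-\nu}H')'=-4ku^{-\nu}\le0$, so $H'>0$. The continuous function $I$ tends to $0$ as $u_0\to0$. It diverges at the other end of the range, where for $k>0$ the function $1-H$ acquires a double zero. Hence a root exists.

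For $0<\bar k\le1-\nu$, take $u_0\le u_*=(1-\nu)/(4\bar k)$. Then $H>0$ by (13), and $H'>0$ by (11). At $u_0=u_*$ one has $H=u/u_*$ and $I=2u_*\ge\frac12$. Since $I\to0$ as $u_0\to0$, a root exists again.

In both cases the edge is at $x_e=X(\frac12)=(v_0+\kappa)/\mu$.

For $\mu=\gamma$ and $\kappa>0$, Eqs. (12) and (13) give $\rho_s=1/X'\simeq\mu/(2\kappa|\ln(x_e-x)|)$ near the edge. The logarithm appears to the first power, rather than the second as printed in [8].

### C. Phase with edge clusters

Suppose that a fraction $\Delta$ of the particles, all with spin $+$, sits at $x_e$. Set $r_e=\frac12-\Delta$ and $y=\bar k\Delta$. There are two matching conditions.

The first is that the cluster is at rest, $v_0-\mu x_e-\bar\kappa(1-\Delta)=0$. By (3) this means $u'(r_e^-)=-(1-y)$.

The second is that the cluster contains only $+$ particles, so that $u=\frac12-r$ for $r\ge r_e$ and $u(r_e)=\Delta$. As we will see in Sec. V A, this equates the current entering the cluster with the rate $\gamma\Delta$ at which particles tumble out of it. Altogether,
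$$
u(r_e)=\Delta,\qquad H(\Delta)=y(2-y).\tag{15}
$$

Ref. [8] imposes the force balance. In place of $u(r_e)=\Delta$, however, it continues the bulk solution up to $r=\frac12$ and requires that continuation to vanish there. Since (11) does not hold inside the cluster, the two conditions are not equivalent.

In the variable $U=\bar ku$, the solution of (11) and (15) is (6). With $h=H/U$, it satisfies
$$
\frac{dH}{dU}=4+\nu h,\qquad U\frac{dh}{dU}=4+(\nu-1)h=\big[4+(\nu-1)(2-y)\big]\Big(\frac Uy\Big)^{\nu-1}>0 .\tag{16}
$$
Thus $H$ and $h$ increase with $U$, and $h\ge2-y>1$.

Now use $p=-u'$ as the parameter. We have $dp/dr=\frac12\bar k(4+\nu h)$, and (12) gives $X'=\bar\kappa h/(2\gamma)$. Together with (2) and (3), this yields (8). The monotonicity of $\rho_s$ follows from (16). The contact value follows from $h=2-y$ at $p=1-y$.

The remaining condition, $r=r_e$ at $p=1-y$, is exactly $M(y)=\bar k$. The function $M$ is continuous and $M(1^-)=2$. Appendix A shows that $M(0^+)=\max(0,1-\nu)$. A root therefore exists throughout phase III.

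For $\nu=2$ one has $H_y=U^2/\omega^2-4U$, so that $4+2h=\frac2\omega\sqrt{1+4\omega^2-p^2}$. Inserting this in (7) and (8) gives (10).

In phases I, II and III alike, $X$ is odd, nondecreasing and absolutely continuous. The function $u$ is even and concave, with $|u'|\le1$ and $u(\pm\frac12)=0$. Concavity implies
$$
u(r)\ge2u_0\,q(r),\qquad q(r):=\tfrac14-r^2 .\tag{17}
$$
For now we choose any root of the normalization condition. Its uniqueness is shown in Sec. V C.

## IV. Repulsive interactions: a Lyapunov functional

### A. Ordered particles

Let $\kappa>0$. Label the particles by their rank, $x_1\le\dots\le x_N$, and let $\sigma_j$ be the spin of the particle of rank $j$. Eq. (1) and the gaps $d_j=x_{j+1}-x_j$ obey
$$
\dot x_j=v_0\sigma_j+\kappa(r_{j-1}+r_j)-\mu x_j,\qquad \dot d_j=v_0(\sigma_{j+1}-\sigma_j)+\frac{2\kappa}N-\mu d_j .\tag{18}
$$
A gap can close only if $(\sigma_j,\sigma_{j+1})=(+,-)$, so two adjacent gaps never close together. When a gap closes, the two spins are exchanged and the gap reopens. Each crossing moves a $+$ spin one step to the right, so only finitely many crossings occur between tumbles. The dynamics is thus well defined.

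Eq. (1) also gives $|x_j|\le\max(R,(v_0+|\kappa|)/\mu)$ at all times. In particular $\sum_jd_j\le C$.

Set $\sigma(r)=\sigma_j$ on $I_j$, and define
$$
u_N(r)=-\int_{-1/2}^r\big(\sigma(r')-m\big)\,dr',\qquad z(r)=\frac{u_N(r)}{u(r)} .\tag{19}
$$
Equivalently, $u_N(r)=-\int c_r(r')\sigma(r')\,dr'$ with $c_r(r')=\mathbf 1_{r'<r}-r-\frac12$. This kernel satisfies $\int|c_r|=2q$ and $\int c_r^2=q$. By (17), it follows that
$$
|z|\le1/u_0 .
$$

A tumble of spin $i$ changes $z(r)$ by $e_i=\frac{2\sigma_i}{u(r)}\int_{I_i}c_r$. Using the Cauchy–Schwarz inequality and (17),
$$
\sum_ie_i=-2z,\qquad \sum_ie_i^2\le\theta(r):=\frac{4q}{Nu^2},\qquad u\theta\le\frac2{Nu_0},\qquad \theta\le\frac1{Nu_0^2q}.\tag{20}
$$
A crossing can only increase $z(r)$.

### B. The functional

Let $g$ be the solution of
$$
2\gamma g'(z)+\mu g(z)=v_0(z-1),\qquad g(1)=0,\tag{21}
$$
that is,
$$
g(z)=\frac{v_0}\mu\Big[z-1+\frac2\nu\big(e^{-\nu(z-1)/2}-1\big)\Big],\qquad g''(z)=\frac{v_0}{2\gamma}e^{-\nu(z-1)/2}.
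$$
It is convex, with $g(1)=g'(1)=0$. On the range $|z|\le1/u_0$, $g''$ lies between two positive constants.

Let $X_j=N\int_{I_j}X\,dr$, $\;\xi_j=x_j-x_c-X_j$, $\;u_j=u(r_j)$ and $z_j=z(r_j)$. The functional is
$$
L=A+B,\qquad A=\frac1{2N}\sum_{j=1}^N\xi_j^2,\qquad B=\sum_{j=1}^{N-1}d_j\,u_j\,g(z_j).\tag{22}
$$

The term $A$ measures the displacement of the particles. The term $B$ has the form of a generalized relative entropy [15]. Here it compares the cumulated magnetizations $u_N$ and $u$ at equal rank, with the current gaps as weights.

These weights make $L$ continuous at crossings. Indeed, a crossing of ranks $j$ and $j+1$ changes only $z_j$ among the $z_i$, and it occurs when $d_j=0$. Hence $\frac d{dt}\langle L\rangle=\langle\mathcal GL\rangle$, where $\mathcal G$ is the generator of the flow (18) and of the tumbles.

**Proposition (H-theorem).** *Let $\ell$ be the length of the set $\{r:z(r)<-1\}$. In every configuration,*
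$$
\mathcal GL\le-2\mu A-2\gamma B+C\Big(m^2+\ell+\frac1N\Big).\tag{23}
$$

### C. Proof of the H-theorem

**Evolution of $A$.** Let $w_j=u_N(r_j)-u_j$, so that $w_0=w_N=0$. Average the first equation in (3) over $I_j$ and subtract it from (18). The interaction cancels:
$$
\dot\xi_j=-\mu\xi_j-v_0N(w_j-w_{j-1}).
$$
Summing by parts,
$$
\mathcal GA=-2\mu A+v_0\sum_jw_jd_j-v_0\sum_jw_j(X_{j+1}-X_j).
$$
The last sum equals $\int\hat wX'dr$, where $\hat w$ is the piecewise linear interpolation of the $w_j$. Since $u_N$ is piecewise linear and $u$ is concave, $\hat w\ge u_N-u=u(z-1)$. Using $X'\ge0$ and the second equation in (3),
$$
\mathcal GA\le-2\mu A+v_0\sum_jd_ju_j(z_j-1)-\frac{v_0^2}{2\gamma}\int(1-u'^2)(z-1)\,dr .\tag{24}
$$

**Evolution of $B$.** Let $\phi(r)=u\,g(z)$, and define $K(z)$ by $K'=g-zg'$ and $K(1)=0$. Then $\phi(\pm\frac12)=0$, and
$$
\phi'=g'(z)\,u_N'+K'(z)\,u'
$$
is bounded uniformly in $N$.

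By (18) and a summation by parts, the flow contributes to $\mathcal GB$ the amount
$$
-\mu B-v_0\int\sigma\phi'\,dr+2\kappa\int\phi\,dr+O(1/N).\tag{25}
$$
By Taylor's formula and (20), the tumbles contribute
$$
\gamma\sum_jd_ju_j\sum_i\big[g(z_j+e_i)-g(z_j)\big]=-2\gamma\sum_jd_ju_jz_jg'(z_j)+O(1/N),\tag{26}
$$
where $e_i$ is evaluated at $r_j$.

Since $\int\phi'=0$, we may replace $\sigma$ by $\sigma+m$ in (25). From $u_N'=m-\sigma$ and $\sigma^2=1$ we have
$$
-(\sigma+m)u_N'=1-m^2,\qquad -(\sigma+m)=u_N'-2m .
$$
Therefore
$$
-\int\sigma\phi'=(1-m^2)\int g'+\int u_N'u'K'-2m\int u'K'.\tag{27}
$$
In the middle term we write $u_N'=u'z+uz'$ and integrate $uu'\,\partial_rK(z)$ by parts. The boundary terms vanish with $u$, which leaves
$$
\int u_N'u'K'=\int\big[u'^2(zK'-K)-uu''K\big].\tag{28}
$$
Finally, by (12),
$$
2\kappa\int\phi=v_0\int\Big[uu''+\frac\nu2(1-u'^2)\Big]g .\tag{29}
$$

**The sum.** We add (24), (25) and (26), and use (21) twice. The terms containing the gaps give
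$$
\sum_jd_ju_j\big[v_0(z_j-1)-\mu g-2\gamma z_jg'\big]=-2\gamma\sum_jd_ju_j(z_j-1)g'(z_j)\le-2\gamma B,
$$
where the inequality follows from the convexity of $g$. The terms proportional to $1-u'^2$ in (24) and (29) combine into $-v_0\int(1-u'^2)g'$. We obtain
$$
\mathcal GL\le-2\mu A-2\gamma B-v_0\int\Big[u'^2P(z)+u|u''|\,Q(z)+2m\,u'K'(z)\Big]dr+C\Big(m^2+\frac1N\Big),\tag{30}
$$
with
$$
P=K-zK'-g',\qquad Q=g-K .
$$
Here we have used $u''\le0$.

**Signs.** Since $K''=-zg''$,
$$
P'=(z^2-1)g'',\qquad Q''=(1+z)g'',\qquad P(1)=Q(1)=Q'(1)=0 .
$$
Thus for $z\ge-1$ we have $Q\ge0$ and
$$
P\ge\tfrac13(\min g'')\,(z-1)^2(z+2)\ge\tfrac13(\min g'')\,(z-1)^2 .
$$
Moreover $|K'|\le C|z-1|$, because $K'(1)=0$. Completing the square in $u'(z-1)$, the bracket in (30) is at least $-Cm^2$ wherever $z\ge-1$. Where $z<-1$ it is bounded by a constant, since $uu''$ is bounded by (12). This proves (23). ∎

The coupling $\kappa$ has entered only through the stationary profile. Both dissipative terms in (30) have the right sign for $z\ge-1$ however large $\kappa$ is.

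### D. Error terms and proof of Theorem 1

The magnetization obeys $\frac d{dt}\langle m^2\rangle=-4\gamma\langle m^2\rangle+4\gamma/N$. Hence
$$
\langle m^2\rangle\le e^{-4\gamma t}+1/N .\tag{31}
$$

To bound $\ell$, fix $r$ and let $\chi(z)=\max(-z,0)^4$. Crossings can only decrease $\chi$. For a tumble, Taylor's formula and $e_i^2\le\theta$ give
$$
\chi(z+e_i)-\chi(z)\le e_i\chi'(z)+12e_i^2\big(\sqrt\chi+\theta\big).
$$
Summing over $i$ with (20), and using $12\theta\sqrt\chi\le6\chi+6\theta^2$,
$$
\frac d{dt}\langle\chi\rangle\le\gamma\big\langle-8\chi+12\theta\sqrt\chi+12\theta^2\big\rangle\le-2\gamma\langle\chi\rangle+18\gamma\theta^2 .
$$
Since $\chi>1$ when $z<-1$, it follows that
$$
{\rm Prob}\big(z(r)<-1\big)\le u_0^{-4}e^{-2\gamma t}+\min(1,9\theta^2).
$$
We integrate over $r$, using $\theta\le1/(Nu_0^2q)$ and the fact that $q$ vanishes linearly at the edges. The result is
$$
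\langle\ell\rangle\le C\big(e^{-2\gamma t}+1/N\big).\tag{32}
$$

Eqs. (23), (31) and (32) give $\frac d{dt}\langle L\rangle\le-2\lambda\langle L\rangle+C(e^{-2\gamma t}+1/N)$. Since $L(0)\le C$ and $\lambda<\gamma$,
$$
\langle L\rangle\le C\big(e^{-2\lambda t}+1/N\big).\tag{33}
$$
The same bound holds for $\langle x_c^2\rangle$, by $\dot x_c=-\mu x_c+v_0m$, Eq. (31) and Minkowski's inequality. Now
$$
W^2=2A+x_c^2+\sum_j\int_{I_j}(X-X_j)^2dr,
$$
and the last sum is at most $(2x_e)^2/N$. This proves the bound on $\langle W^2\rangle$.

It remains to treat the test functions. For the total density the error is at most $W$. For the difference $\rho_+-\rho_-$, Eqs. (2) and (19) show that the error is
$$
m\int\psi(X_N)-\int u'\big[\psi(X_N)-\psi(X)\big]+\sum_jw_j\big[\psi(x_{j+1})-\psi(x_j)\big].
$$
The last sum is bounded by $\sum_jd_ju_j|z_j-1|$. This is at most $C\sqrt B$, by the Cauchy–Schwarz inequality and the lower bound on $g''$. The whole error is thus at most $|m|+W+C\sqrt B$. This proves (5) for $\kappa>0$.

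## V. Attractive interactions

For $\kappa\le0$ the energy is convex, and we can use the classical coupling with independent particles [11,16]. The work specific to this model is to check that the profile of Sec. III, clusters included, is stationary for such particles. In this section the particles keep their original labels.

### A. Stationarity of the profile

In phases I and III, consider a single RTP in the force field
$$
F(x)=-\mu x-\bar\kappa\int{\rm sgn}(x-x')\rho_s(x')\,dx',\qquad {\rm sgn}(0)=0 .
$$
This includes $\kappa=0$, for any $\nu$. We set $\Delta=0$ when there is no cluster.

Inside the support, (3) gives $F(X(r))=v_0u'(r)$, so $|F|<v_0$. At the edges $F(\pm x_e)=\mp v_0$. A $+$ particle therefore moves to the right, and stops if it reaches $x_e$. A $-$ particle does the opposite.

Inside the support $\rho_\pm=(1\mp u')/(2X')$. By (3), the two currents are equal:
$$
J:=(v_0+F)\rho_+=(v_0-F)\rho_-=\gamma u .
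$$
It follows that
$$
\frac{dJ}{dx}=\gamma(\rho_--\rho_+),\qquad J(-x_e^+)=J(x_e^-)=\gamma\Delta .\tag{34}
$$
These are the stationary master equations, together with the flux balance at the clusters. The latter is the condition $u(r_e)=\Delta$.

Let us verify that (34) implies stationarity. Let $\Phi^\pm_s$ denote the transport of a density by a $\pm$ run of duration $s$, and set
$$
\hat\rho=\gamma\int_0^\infty e^{-\gamma s}\,\Phi^+_s\rho_-\,ds .
$$
Inside the support, its current is
$$
\hat J(x)=(v_0+F)\hat\rho=\gamma\int_{[-x_e,x]}dx'\,\rho_-(x')\exp\Big(-\gamma\int_{x'}^x\frac{dx''}{v_0+F(x'')}\Big).
$$
It solves $\hat J'=\gamma\rho_--\gamma\hat J/(v_0+F)$ with $\hat J(-x_e^+)=\gamma\Delta$. By (34), $J$ solves the same linear initial value problem. Hence $\hat\rho=\rho_+$ on $[-x_e,x_e)$. Both have total mass $\frac12$, so their weights at $x_e$ agree too.

The same holds with the signs exchanged. Splitting the integral over $s$ at time $t$ gives
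$$
\rho_\pm=e^{-\gamma t}\Phi_t^\pm\rho_\pm+\gamma\int_0^te^{-\gamma s}\Phi_s^\pm\rho_\mp\,ds .
$$
This is the renewal equation that determines the law of the RTP at time $t$ from its last tumble. Thus $\rho_\pm$ is stationary.

### B. Coupling and proof of Theorem 1

Take $N$ independent stationary copies $(\tilde x_i,\tilde\sigma_i)$ of this RTP, and set $\tilde\epsilon_{ij}={\rm sgn}(\tilde x_i-\tilde x_j)$.

In phase IV, take instead $\tilde x_i=0$, independent stationary spins $\tilde\sigma_i$, and $\tilde\epsilon_{ij}=(\tilde\sigma_i-\tilde\sigma_j)/\bar k$. This lies in $[-1,1]$ precisely because $\bar k\ge2$.

In all cases, with $j\ne i$,
$$
\dot{\tilde x}_i=-\bar\kappa\,\langle\tilde\epsilon_{ij}\,|\,\tilde x_i,\tilde\sigma_i\rangle-\mu\tilde x_i+v_0\tilde\sigma_i .
$$
Define
$$
\eta_i=\frac1N\sum_j\tilde\epsilon_{ij}-\langle\tilde\epsilon_{ij}\,|\,\tilde x_i,\tilde\sigma_i\rangle .
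$$
Given particle $i$, the terms with $j\ne i$ are independent and bounded by $1$. Hence $\langle\eta_i^2\rangle\le(N-1)/N^2+1/N^2=1/N$.

Let each $\sigma_i$ evolve independently until it first agrees with $\tilde\sigma_i$, and follow $\tilde\sigma_i$ afterwards. Then ${\rm Prob}(\sigma_i\ne\tilde\sigma_i)\le e^{-2\gamma t}$. The differences $\delta_i=x_i-\tilde x_i$ obey
$$
\dot\delta_i=-\mu\delta_i+v_0(\sigma_i-\tilde\sigma_i)-\bar\kappa\eta_i-\frac{\bar\kappa}N\sum_j(\epsilon_{ij}-\tilde\epsilon_{ij}).
$$
By antisymmetry and the monotonicity of the sign function,
$$
\sum_{i,j}\delta_i(\epsilon_{ij}-\tilde\epsilon_{ij})=\frac12\sum_{i,j}\big[(x_i-x_j)-(\tilde x_i-\tilde x_j)\big](\epsilon_{ij}-\tilde\epsilon_{ij})\ge0 .
$$
With $\|\delta\|^2=\frac1N\sum_i\delta_i^2$, we deduce $\frac d{dt}\|\delta\|\le-\mu\|\delta\|+v_0\|\sigma-\tilde\sigma\|+\bar\kappa\|\eta\|$. Minkowski's inequality then gives
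$$
\langle\|\delta\|^2\rangle^{1/2}\le(R+x_e)e^{-\mu t}+2v_0\int_0^te^{-\mu(t-s)-\gamma s}ds+\frac{\bar\kappa}{\mu\sqrt N}\le C\Big(e^{-\lambda t}+\frac1{\sqrt N}\Big).\tag{35}
$$

Let $\tilde W$ be the distance (4) for the independent particles, so that $W\le\|\delta\|+\tilde W$. We use a bound of Bobkov and Ledoux [17, Theorem 5.1]. For $N$ independent samples from a law whose quantile function $X$ is absolutely continuous,
$$
\langle\tilde W^2\rangle\le\frac2{N+1}\int q(r)X'(r)^2\,dr .
$$
In phase IV the integral vanishes. Otherwise, (3) and (17) give $qX'\le v_0/(4\gamma u_0)$, and $\int X'=2x_e$, so the integral is finite. Together with (35), this proves the bound on $\langle W^2\rangle$.

For a test function $\psi$, replacing the particles by their independent copies costs at most $\|\delta\|$ plus the fraction of mismatched spins. The mean square of that fraction is at most $e^{-2\gamma t}$. The average over the independent copies has the correct mean and a variance of at most $1/N$. This completes the proof of Theorem 1.

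### C. Uniqueness and proof of Theorem 2

The proofs above apply to the profile built from any root of the normalization condition. Two such profiles, at the same parameters, are limits of the same particle system. By (5) they coincide.

In particular, every $y\in(0,1)$ defines a profile at $\bar k=M(y)$, with cluster weight $y/\bar k$. So $M$ cannot take the same value twice. Since it is continuous and $M(0^+)<M(1^-)$, it is strictly increasing.

Parts (i) and (ii) of Theorem 2 now follow from Sec. III C. The boundary of phase III corresponds to $y\to0$, and part (iii) follows from Appendix A.

## VI. Conclusion

We have shown that the active jellium has a single macroscopic steady state for all values of its parameters. The $N$-particle dynamics approaches it exponentially fast, up to fluctuations of order $N^{-1/2}$. In the repulsive case this follows from the functional (22), which plays the role of the missing free energy. In the attractive case we obtained the exact profile in the presence of edge clusters, and a critical exponent that varies continuously with $\mu/\gamma$.

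Several questions remain. For $\gamma\le\mu$ we have located the optimal relaxation rate only between $\gamma$ and $\min(\mu,2\gamma)$. The H-theorem uses the harmonic form of the trap and the concavity of $u$, and we do not know how far it extends to other potentials. It would also be interesting to obtain the law of the $N^{-1/2}$ fluctuations, and to find a similar functional for non-reciprocal rank interactions.

## Appendix A: Cluster weight near the transition

We compute $M(y)$ as $y\to0$, writing $H=1-p^2$. Since $h>1$, we have $U\le H$. We use the integral
$$
\int_0^1(1-p^2)^{\alpha-1}dp=\frac{\beta(\alpha)}{2\alpha}.
$$
For $\nu\ne1$, Eq. (6) reads
$$
H=bU-aU^\nu,\qquad b=\frac4{1-\nu},\qquad a=y^{1-\nu}(b-2+y)\simeq\frac{2(1+\nu)}{1-\nu}\,y^{1-\nu}.
$$

**Case $\nu<1$.** Here $a\to0^+$ and $4+\nu h=b-\nu aU^{\nu-1}$. Hence
$$
M=2y+(1-\nu)(1-y)+\frac{4\nu a}b\int_0^{1-y}\frac{U^{\nu-1}\,dp}{4+\nu h}.
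$$
We have $U\ge H/b$, and $U\to H/b$ at fixed $p$. The integrand is bounded by $\frac14(H/b)^{\nu-1}$, which is integrable. Dominated convergence gives
$$
M-(1-\nu)\simeq2a\,b^{-1-\nu}\beta(\nu)\simeq(1+\nu)\,b^{-\nu}\beta(\nu)\,y^{1-\nu}.
$$
Setting $M=\bar k$ and $y\simeq(1-\nu)\Delta$ gives the first line of (9).

**Case $\nu>1$.** Now $|a|\to\infty$, and $|a|U^\nu=H+|b|U\le(1+|b|)H$. Thus $|a|^{1/\nu}U$ is bounded by a constant times $H^{1/\nu}$, and tends to $H^{1/\nu}$. By dominated convergence,
$$
M=2y+\int_0^{1-y}\frac{4U\,dp}{4U+\nu H}\simeq\frac4\nu|a|^{-1/\nu}\int_0^1H^{1/\nu-1}dp=2\beta(1/\nu)\,|a|^{-1/\nu}.
$$
Setting $M=\bar k$ and $y=\bar k\Delta$ gives the third line of (9). For $\nu=2$ it reduces to $\Delta\simeq6\bar k/\pi^2$, in agreement with (10).

**Case $\nu=1$.** Eq. (6) becomes $h+4\ln h=2-y+4\ln(H/y)$. Hence $h\simeq4\ln(1/y)$ at fixed $p$. Wherever $H\ge\sqrt y$, the same equation gives $5h\ge2\ln(1/y)$. The remaining values of $p$ form an interval of length at most $\sqrt y$. Dominated convergence gives $M\simeq1/\ln(1/y)$, and the second line of (9) follows.

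In all three cases $M(0^+)=\max(0,1-\nu)$, as used in Sec. III C.
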